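\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title[The Cremona group and Usnich's ring]{An elementary construction of the action of the Cremona group on Usnich's non-commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Cremona group consists of the automorphisms of $\C(x,y)$ over $\C$. Usnich proved that it embeds in the outer automorphism group of an iterated localization of the free algebra $\C\langle x,y\rangle$. We give a short proof that needs neither defining relations for the Cremona group nor derived categories. It rests on a module with two relations, which the standard quadratic transformation exchanges.
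\end{abstract}
\maketitle

\section{Introduction}

Let $K=\C(x,y)$, and let $Cr=\Aut(K/\C)$ be the Cremona group. A non-commutative counterpart $A$ of $K$ is obtained from the free algebra $\C\langle x,y\rangle$ by repeatedly inverting everything outside the commutator ideal. Usnich \cite{U} lifted generators of $Cr$ to automorphisms of $A$, and showed that a product of these lifts which is trivial on $K$ is inner. So $Cr$ embeds in $\Out(A)$.

There are two proofs in \cite{U}. One checks the defining relations of $Cr$ found by Iskovskikh \cite{I}. The check can be shortened by using the later presentation of Urech and Zimmermann \cite{UZ}, who treat in this way Gizatullin's closely related action on triples of symmetric matrices \cite{G}. In such a proof the difficulty lies in the theorem that the list of relations is complete. In \cite{UZ} that theorem is derived from another presentation \cite{B} by an analysis of infinitely near base points. The other proof in \cite{U} factors birational maps into blow-ups and identifies $A$ with an endomorphism ring in a quotient of a derived category, by a computation with dg-quotients.

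The proof given here treats all relations at once, without knowing what they are. To every product of lifts we attach three elements of one fixed graded module, satisfying two linear equations. The quadratic transformation swaps the two equations, so the elements are constructed by induction on the length of the product. If the product is trivial on $K$, the elements have degree zero, and a comparison of coefficients gives the conjugating element of $A$.

This argument uses only unique factorization and the Nullstellensatz. The Noether--Castelnuovo theorem on generators is quoted once, to know that every element of $Cr$ has a lift. No result of \cite{U} is assumed. The categorical birational invariant built there for the second proof plays no role, and we do not discuss it.

\section{Definition of the algebra $A$}

All algebras are associative and unital, and all homomorphisms are $\C$-linear. The following definition is that of \cite{U}. Start with $A_0=\C\langle x,y\rangle$. Let $I_i$ be the two-sided ideal of $A_i$ generated by the commutators, and let $A_{i+1}$ be obtained from $A_i$ by freely adjoining a two-sided inverse of each element of $A_i\setminus I_i$. Put $A=\varinjlim A_i$. We write $I$ for its commutator ideal and $\bar a$ for the class of $a\in A$ modulo $I$.

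\begin{lemma}\label{basic}
$(1)$ We have $A/I=K$, and every $a\in A$ with $\bar a\neq0$ is invertible.

$(2)$ If $a,b\in A$ and $\bar a,\bar b$ are algebraically independent over $\C$, then exactly one endomorphism of $A$ sends $x,y$ to $a,b$.
\end{lemma}

\begin{proof}
Abelianization commutes with adjoining inverses and with direct limits. Since $A_0/I_0=\C[x,y]$, we get $A_i/I_i=K$ for $i\ge1$, and $A/I=K$. An element with $\bar a\ne0$ comes from some $A_i\setminus I_i$, so it is inverted at the next step.

Suppose that $f_i:A_i\to A$ sends $x,y$ to $a,b$; for $i=0$ there is exactly one such map. The induced map $A_i/I_i\to K$ is injective. By $(1)$, $f_i$ takes $A_i\setminus I_i$ to invertible elements, so it extends uniquely to $A_{i+1}$.
\end{proof}

In particular $A$ contains the fields $\C(x)$ and $\C(y)$.

\smallskip
\noindent\textbf{Comment.} The free algebra embeds in $A$, although we shall not need this. By the same induction, $x\mapsto x+s$, $y\mapsto y+t$ defines a map from $A$ to the ring $K\langle\langle s,t\rangle\rangle$ of non-commutative power series, and the top homogeneous part of a polynomial can be read off from its image. This is a variant of the matrix argument in \cite{U}.

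\section{Lifting the generators to non-commutative variables}

We write $f=(a,b)$ for the endomorphism of Lemma \ref{basic}(2), and $\bar f$ for the induced endomorphism of $K$. The pair of a composition $ff'$ is obtained by substituting the pair of $f$ into the formulas for $f'$. The lifts used in \cite{U} are
\[
\tau=(y,x),\qquad t_a=\bigl(x,\,(yR+S)^{-1}(yP+Q)\bigr),
\]
where $a=\left(\begin{smallmatrix}P&Q\\R&S\end{smallmatrix}\right)\in GL(2,\C(x))$. The group they generate is denoted by $Cr^{nc}$.

We prefer the lifts of the quadratic and linear transformations, which also appear in \cite{U}:
\[
\sigma=(x^{-1},y^{-1}),\qquad l_g=(u_0^{-1}u_1,\,u_0^{-1}u_2).
\]
Here $g\in GL(3,\C)$ and $(u_0,u_1,u_2)=g(1,x,y)$; matrices act on triples as on columns. For an endomorphism $f$ put
\[
X(f)=(X_0,X_1,X_2)=(1,f(x),f(y)).
\]
With $X=X(f)$, the definitions give
\begin{equation}\label{moves}
X(fl_g)=(gX)_0^{-1}\cdot gX,\qquad X(f\sigma)=(X_0^{-1},X_1^{-1},X_2^{-1}).
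\end{equation}
Hence $l_gl_{g'}=l_{g'g}$ and $\sigma^2=1$, so these maps are automorphisms.

\begin{lemma}\label{generators}
The $t_a$ are automorphisms, and $Cr^{nc}$ is the group $G$ generated by $\sigma$ and the $l_g$.
\end{lemma}

\begin{proof}
Among the $l_g$ are $\lambda=(x^{-1},x^{-1}y)$ and all invertible affine substitutions, such as $\tau$ and $\beta=(x,1-y)$. So $G$ contains
\[
\iota=\beta\sigma\beta\sigma\beta=(x,y^{-1}),\qquad \mu=\lambda\tau\iota\tau=(x,x^{-1}y);
\]
the first identity is a computation in the commutative field $\C(y)$. Conjugating $\mu$ by translations gives $(x,(x-c)^{-1}y)$ for $c\in\C$. Therefore $G$ contains $m_u=(x,uy)$ for every $u\in\C(x)^*$, and also
\[
\iota\, m_u^{-1}\iota=(x,yu),\qquad m_u^{-1}(x,y+1)\,m_u=(x,y+u).
\]
Each $t_a$ is a product of these maps and $\iota$. This is clear if $R=0$, and otherwise it follows from
\[
t_a(y)=(yR+S)^{-1}(Q-SP/R)+P/R.
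\]

Conversely, $\iota$, $\mu$ and the invertible affine substitutions fixing $x$ have the form $t_a$. Together with $\tau$ they generate $\sigma=(\iota\tau)^2$, $\lambda$ and the affine group. The affine group and $\lambda$ generate all the $l_g$.
\end{proof}

\begin{theorem}[Usnich]\label{main}
$(1)$ If $f\in Cr^{nc}$ and $\bar f$ is the identity, then $f$ is an inner automorphism of $A$.

$(2)$ The rule $\bar f\mapsto[f]$, for $f\in Cr^{nc}$, defines an injective homomorphism $Cr\to\Out(A)$.
\end{theorem}

Part $(2)$ follows from $(1)$. The Noether--Castelnuovo theorem (see \cite{AC}) says that $Cr$ is generated by $PGL(3,\C)$ and $\bar\sigma$. So $Cr^{nc}\to Cr$ is onto, and by $(1)$ the map $Cr^{nc}\to\Out(A)$ factors through it. The resulting homomorphism is injective because inner automorphisms act trivially on $K$. We now prove $(1)$.

\section{The proof using a graded module}

\subsection{Notations}
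Let $z=(z_0,z_1,z_2)$ be central variables of degree $1$, and give $A$ degree $0$. A \emph{form} is a non-zero homogeneous element of $\C[z]$. Let $M$ be the graded left $A[z]$-module with generators $\eps_0,\eps_1,\eps_2$ of degree $0$ and the two relations
\begin{equation}\label{M}
\eps_0+x\eps_1+y\eps_2=0,\qquad z_0\eps_0+z_1\eps_1+z_2\eps_2=0.
\end{equation}
Eliminating $\eps_0=-x\eps_1-y\eps_2$, we get $M=F/A[z]\rho$, where $F$ is free on $\eps_1,\eps_2$ and
\begin{equation}\label{rho}
\rho=\sum z_i\eps_i=(z_1-xz_0)\eps_1+(z_2-yz_0)\eps_2.
\end{equation}
We say that a form $p$ \emph{divides} $m\in M$ if $m\in pM$. The formula
\[
\delta(a\eps_1+b\eps_2)=\bar a\,(z_2-yz_0)-\bar b\,(z_1-xz_0),\qquad a,b\in A[z],
\]
vanishes on $A[z]\rho$. It defines an $A[z]$-linear map $\delta:M\to K[z]$.

The module $M$ is the Koszul presentation of the ideal of the point $(1:x:y)$, written with non-commuting coordinates. Expressions like \eqref{rho} are familiar from the monad description of sheaves on the plane \cite[Ch.~2]{N}. Regarding $A$ as a parameter ring for ideal sheaves is in the spirit of the non-commutative thickenings of moduli spaces in \cite{K,T}. We use no result from these works.

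\subsection{Plan of the proof}
Let $f\in Cr^{nc}$ and $X=X(f)$. Choose forms $p_0,p_1,p_2$ of the same degree $d\geq 1$, with no factor common to all three, such that
\[
\bar X_i=p_i(1,x,y)/p_0(1,x,y).
\]
We say that $p$ \emph{represents} $\bar f$; it is unique up to a scalar. A \emph{frame} for $f$ is a triple $e=(e_0,e_1,e_2)$ of elements of $M$, homogeneous of degree $d-1$, such that
\begin{equation}\label{frame}
\sum X_ie_i=0,\qquad \sum p_ie_i=0,\qquad \delta(e_i)\ne0\ \text{ for some } i.
\end{equation}

We shall show that every $f$ has a frame, and that a frame for an element of the kernel yields a conjugating element. The reason frames exist is that the substitution
\[
X_i\mapsto X_i^{-1},\qquad p_i\mapsto p_i^{-1},\qquad e_i\mapsto X_ip_ie_i
\]
exchanges the two equations in \eqref{frame}. To keep the degrees right we have to cancel common factors, so we first check that divisibility in $M$ obeys the usual rules.

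\subsection{Divisibility in $M$}

\begin{lemma}\label{gauss}
$(1)$ Multiplication by any form is injective on $M$.

$(2)$ If two coprime forms divide $m\in M$, then so does their product.
\end{lemma}

\begin{proof}
It suffices to prove, for coprime forms $p,q$ and $m\in M$, that
\begin{equation}\label{euclid}
p\mid qm\quad\Longrightarrow\quad p\mid m.
\end{equation}
Indeed, $(2)$ is then immediate. If $qm=0$, then \eqref{euclid} shows that $m$ is divisible by forms of arbitrarily high degree, so $m=0$.

First let $q$ be linear. Apply a matrix $g\in GL(3,\C)$ to $z$ and to $(1,x,y)$, and its inverse transpose to $\eps$, so that the new coordinates are $(q,w_1,w_2)$. The relations \eqref{M} keep their shape. In the first one the coefficient of the new $\eps_0$ is a non-zero linear combination of $1,x,y$, hence invertible. Eliminating this generator gives
\[
M\cong A[z]^2/A[z]\rho',\qquad \rho'\equiv(w_1,w_2)\pmod q.
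\]
This has two consequences.
\begin{itemize}
\item[(a)] $q$ is injective on $M$. For if $qv=c\rho'$ in $A[z]^2$, then $cw_1\equiv0\pmod q$, so $c=qc'$ and $v=c'\rho'$.
\item[(b)] $p$ is injective on $M/qM$. For $(a,b)\mapsto aw_2-bw_1$ embeds $M/qM$ in $A[w_1,w_2]$, which is a free module over the domain $\C[z]/(q)$.
\end{itemize}
Now if $qm=pn$, then $n=qn'$ by (b), and $m=pn'$ by (a).

In general we may assume that $p,q$ are not constant. The curves $p=0$ and $q=0$ in $\mathbf{CP}^2$ meet in finitely many points. Through each of them choose a line which is not a component of $p=0$. By the Nullstellensatz the ideal $(p,q)\subset\C[z]$ contains a product $L$ of linear forms, none of which divides $p$. If $p\mid qm$, then $p\mid Lm$, and the linear case removes the factors of $L$ one at a time.
\end{proof}

\subsection{Construction of frames}

\begin{lemma}\label{exists}
Every $f\in Cr^{nc}$ has a frame.
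\end{lemma}

\begin{proof}
By \eqref{M} the identity has the frame $\eps$, with $p=z$. Suppose that $f$ has a frame $e$, and let $X,p,d$ be as above. By Lemma \ref{generators} it is enough to find frames for $fl_g$ and $f\sigma$.

The triple $gp$ represents $\overline{fl_g}$. By \eqref{moves}, $(g^T)^{-1}e$ is a frame for $fl_g$.

For $f\sigma$ put $h=\gcd(p_1p_2,\,p_0p_2,\,p_0p_1)$. The forms
\[
p_i'=\frac{p_0p_1p_2}{h\,p_i}
\]
represent $\overline{f\sigma}$ and have degree $d'=2d-\deg h$. We claim that $h$ divides each $p_ie_i$. Let $\pi^k$ be a power of an irreducible form that divides $h$. One of the $p_i$, say $p_0$, is prime to $\pi$. Then $\pi^k$ divides $p_1$ and $p_2$, so it divides $p_1e_1$, $p_2e_2$ and $p_0e_0=-p_1e_1-p_2e_2$. The claim follows from Lemma \ref{gauss}(2).

By Lemma \ref{gauss}(1) there are unique elements $e_i'\in M$ with
\[
h\,e_i'=X_i\,p_i\,e_i,
\]
and they are homogeneous of degree $d'-1$. We have
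\[
h\sum X_i^{-1}e_i'=\sum p_ie_i=0,\qquad
h^2\sum p_i'e_i'=p_0p_1p_2\sum X_ie_i=0,
\]
and $h$ can be cancelled. Finally $h\,\delta(e_i')=\bar X_i\,p_i\,\delta(e_i)$ is non-zero for some $i$, since $K[z]$ is a domain. By \eqref{moves}, $e'$ is a frame for $f\sigma$.
\end{proof}

\subsection{Computation of the kernel}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\bar f$ be the identity, and let $e$ be a frame for $f$. We can take $p=z$, so $d=1$ and the $e_i$ lie in the degree zero part of $M$, which is the free $A$-module $A\eps_1\oplus A\eps_2$.

The element $\sum z_ie_i$ of $F$ has degree one and vanishes in $M$. So it equals $r\rho=\sum z_i\,r\eps_i$ for some $r\in A$. Comparing the coefficients of the $z_i$, we find
\[
e_i=r\eps_i,\qquad i=0,1,2.
\]
Some $\delta(e_i)=\bar r\,\delta(\eps_i)$ is non-zero, so $r$ is invertible by Lemma \ref{basic}(1). The first equation in \eqref{frame} now reads
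\[
0=r\eps_0+f(x)r\eps_1+f(y)r\eps_2=\bigl(f(x)r-rx\bigr)\eps_1+\bigl(f(y)r-ry\bigr)\eps_2.
\]
Thus $f(x)=rxr^{-1}$ and $f(y)=ryr^{-1}$. By the uniqueness in Lemma \ref{basic}(2), $f$ is conjugation by $r$.
\end{proof}

\noindent\textbf{Comment.} The proof computes $r$ from a word for $f$. For example, take $f=\sigma\lambda\sigma\lambda$. The common factor $h$ is $1$ at the first $\sigma$ and $z_0z_1z_2$ at the second, and the final frame is $(x\eps_0,x\eps_1,x\eps_2)$. So $r=x$, in agreement with the direct computation $f=(x,xyx^{-1})$.

\end{document}
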